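\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Simplicial volume of real algebraic sets]
{Simplicial volume bounds for real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed manifold defined in $\bR^n$ by equations of degree $d$ has simplicial volume $O(d^n)$. This is the order of the Thom--Milnor bound for Betti numbers, and it is optimal. The result follows from an estimate for the Gromov norm of any semialgebraic cycle, with arbitrary singularities. We cover the cycle by random open sets and show that their boundaries meet, on average, no more often than hypersurfaces of degree $O(d)$.
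\end{abstract}

\maketitle

\section{Introduction and results}\label{s:intro}

Let $V\subset\bR^n$ be the common zero set of polynomials of degree at most $d$. By the theorems of Oleinik--Petrovskii, Thom and Milnor \cite{OP,Th,Mi}, the sum of the Betti numbers of $V$ is $O(d^n)$ for fixed $n$. Betti numbers miss much of the complexity which comes from the fundamental group, for instance the volume of a hyperbolic $3$-manifold. Gromov's \emph{simplicial volume} \cite{Gr1} measures this complexity, and one may ask whether it obeys the same bound. We show here that it does.

For surfaces and for even-dimensional hyperbolic manifolds, the answer follows from the Gauss--Bonnet formula. In general, the best estimate known to us counts the simplices of a semialgebraic triangulation and gives $d^{2^{O(n)}}$, see \cite{BPR,BK}. The exponent is still exponential in $n$ in the improved bounds of Kerber and Sagraloff for hypersurfaces \cite{KS}.

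Let us fix the terminology. The \emph{Gromov norm} $\|\alpha\|_E$ of a cycle $\alpha$ in a space $E$ is the infimum of $\sum|a_i|$ over the real singular cycles $\sum a_i\sigma_i$ homologous to $\alpha$. The simplicial volume $\|M\|$ of a closed oriented manifold is the norm of its fundamental class. For non-orientable $M$ it is half that of the orientation cover. Below, $C_n$ depends only on $n$.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item[(a)] Let $V\subset\bR^n$ be defined by any number of equations of degree at most $d$. If a closed orientable manifold $M$ is a union of connected components of $V$, then $\|M\|\le C_nd^n$.
\item[(b)] If $M\subset\bR\bP^n$ is a non-singular hypersurface of degree $d$, then $\|M\|\le C_nd^n$.
\end{enumerate}
\end{theorem}

Hyperbolic volume is proportional to simplicial volume, and continuous maps do not increase the norm \cite{Gr1}. We therefore get:

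\begin{corollary}\label{c:hyp}
Let $M$ be as in Theorem \ref{t:main}(a) and let $f:M\to H$ be a continuous map to a closed oriented hyperbolic manifold of the same dimension. Then $|\deg f|\operatorname{Vol}(H)\le C_nd^n$.
\end{corollary}

Theorem \ref{t:main} comes from a statement about cycles. We say that $E\subset\bR^n$ is a \emph{closed set of degree at most $d$} if it is obtained by finite unions and intersections from sets $\{f_i\le0\}$, where $\sum\deg f_i\le d$ and $d\ge1$. A \emph{semialgebraic $m$-cycle} $\alpha$ is a simplicial cycle with coefficients $0,\pm1$ in a semialgebraic triangulation of a compact set. We write $|\alpha|$ for its support, and $\deg\alpha$ for the least degree of a complex algebraic set of pure dimension $m$ which contains $|\alpha|$.

\begin{theorem}\label{t:cycle}
If $\alpha$ is a semialgebraic $m$-cycle in a closed set $E\subset\bR^n$ of degree at most $d$, then
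\[ \|\alpha\|_E\le C_n\,d^m\deg\alpha. \]
\end{theorem}

The proof does not produce a small triangulation, and we do not try to estimate $C_n$. In \S\ref{s:prel} we bound the norm by the number of intersection points of the boundaries of $m$ independent random open sets, all of whose loops are contractible in the ambient space. This is an averaged form of Gromov's amenable reduction \cite{Gr2,AK}, close to Alpert's count of $0$-strata \cite{Al}. We construct the open sets in \S\ref{s:slide} by sliding points along short arcs. The Zariski closures of their boundaries may have very large degree, so B\'ezout's theorem is too weak for them. In \S\ref{s:walls} we use the shortness of the arcs to dominate the averaged boundaries by closed positive forms of degree $O(d)$.

Several known ideas enter the argument. Polynomials are adapted to a measure, as in polynomial partitioning \cite{GK}, but by means of the radial isotropic position of Tyler and Forster \cite{Ty,Fo} and of a variant of balanced embeddings \cite{Do}. We also use the random projection argument of Hunt and Kaloshin \cite{HK}, and potentials modelled on those of Lelong and Skoda \cite{Sk}.

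The first example below shows that the exponents are optimal. The second gives a restriction which Betti numbers do not detect.

\begin{example}\label{ex1}
For every $m\ge2$ there is a closed hypersurface $H\subset\bR^{m+1}$ with $\|H\|>0$. For $m=2$ take a surface of genus two. For $m=3$ take the boundary of $Q\times[0,1]$, where $Q\subset\bR^3$ is a hyperbolic knot exterior. Products of these embed again as hypersurfaces and have positive simplicial volume \cite{Gr1}.

Let $2\le m<n$. By polynomial approximation, a copy of $H$ inside $(-1,1)^n$ is a component of an algebraic set. Pull back its equations by $(x_1,\dots,x_n)\mapsto(T_k(x_1),\dots,T_k(x_n))$, where $T_k$ is the Chebyshev polynomial. The new equations have degree $O(k)$ and their zero set has $k^n$ components homeomorphic to $H$. Thus $d^n$ is the true order in Theorem \ref{t:main}(a) for each such $m$. A small perturbation gives the same in (b) for $n\ge3$. See \cite{An} for more general constructions of this kind.
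\end{example}

\begin{example}\label{ex2}
Let $M_k$ be the mapping torus of the $k$th power of an orientation preserving pseudo-Anosov map in genus two. Its total Betti number is at most $12$, while its hyperbolic volume is proportional to $k$. Hence any algebraic model of $M_k$ in $\bR^n$ needs equations of degree at least $c_nk^{1/n}$, for some $c_n>0$.
\end{example}

\section{Preliminaries on random coverings}\label{s:prel}

From now on $C$ and $c$ are positive constants which depend only on $n$ and may change from line to line.

\begin{proposition}\label{p:cover}
Let $\alpha$ be a semialgebraic $m$-cycle in an open set $\cN\subset\bR^n$, $m\ge1$. Let $(O_\lambda)$ be a semialgebraic family of bounded open sets. Put $O=O_\lambda-u$, where $\lambda$ is random and $u$ is independent of $\lambda$ and uniform in a ball. Assume that $O\subset\cN$, that all loops in $O$ are contractible in $\cN$, and that $\Prob(x\in O)\ge c_0>0$ for every $x\in|\alpha|$. Then
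\[ \|\alpha\|_\cN\le(4/c_0)^m\;\bE\,\#\big(|\alpha|\cap\partial O_1\cap\dots\cap\partial O_m\big), \]
where $O_1,\dots,O_m$ are independent copies of $O$.
\end{proposition}

\begin{proof}
Consider first a finite covering of $|\alpha|$ by open semialgebraic sets $O_i\subset\cN$ whose loops are contractible in $\cN$. Put $W_i=\partial O_i$. Assume general position: no $m+1$ of the $W_i$ meet on $|\alpha|$, and where $m$ of them meet on $|\alpha|$, they and $|\alpha|$ are smooth and transverse. A \emph{corner} is a point of $|\alpha|\cap W_{i_1}\cap\dots\cap W_{i_m}$, with $i_1>\dots>i_m$, which lies in no $O_i$ with $i\le i_1$. We claim that
\begin{equation}\label{eq:corner}
\|\alpha\|_\cN\le4^m\,\#\{\text{corners}\}.
\end{equation}

We may assume that $\cN$ is connected, with fundamental group $\pi$. By Gromov's duality and mapping theorems \cite{Gr1}, the norm is the supremum of the values on $\alpha$ of the invariant alternating cocycles $z:\pi^{m+1}\to[-1,1]$. The group $\pi$ acts freely on the components of the preimage of $O_i$ in the universal cover, so we may label these components equivariantly by elements of $\pi$.

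Triangulate $|\alpha|$ compatibly with $\alpha$ and with all $O_i$ and $W_i$. The \emph{index} of an open simplex is the least $i$ such that $O_i$ contains it. A lift of the simplex receives the label of the component over this $O_i$ in which it lies. The value of $z$ on $\alpha$ is the signed sum of its values on the labels of the flags $\sigma_0<\dots<\sigma_m$ of the barycentric subdivision.

The indices of a flag satisfy $i_0\ge\dots\ge i_m$. If two consecutive indices agree, so do the labels, and the flag contributes zero. Otherwise $\sigma_k\subset W_{i_l}$ for all $k<l$, and $\sigma_0$ is a corner. The corner determines $i_1,\dots,i_m$. The labels are then determined by the side of $W_{i_k}$ on which the germ of $\sigma_k$ at $\sigma_0$ lies, for $k=1,\dots,m$. There are at most $2^m$ choices of sides.

Fix one choice. The signed number of its flags is obtained from $\alpha$ by alternately keeping the simplices at $\sigma_0$ of the prescribed index and side, and taking the boundary. The $k$-chain occurring in this process lies in $|\alpha|\cap W_{i_{k+1}}\cap\dots\cap W_{i_m}$, which is a $k$-manifold near $\sigma_0$. So each step at most doubles the largest coefficient, and the signed number is at most $2^m$ in absolute value. This proves \eqref{eq:corner}.

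Now take independent copies $O_1,\dots,O_k$ of $O$. Append a fixed finite covering of $|\alpha|$ by balls in $\cN$, moved by small independent random translations. By Sard's theorem, general position holds almost surely. Let $e$ be the expectation in the statement. By independence, the expected number of corners which involve no ball is at most
\[ e\sum_{i\ge m}\binom{i-1}{m-1}(1-c_0)^{i-m}=c_0^{-m}e. \]
The other corners lie outside $O_1\cup\dots\cup O_k$. Finite sets in a semialgebraic family have bounded cardinality, so their expected number is $O(k^m(1-c_0)^{k-m})$. We conclude by letting $k\to\infty$.
\end{proof}

\subsection*{Projective estimates}
On any complex projective space we use the distance $\rho(a,b)=|a\wedge b|/|a||b|$ and the Fubini--Study form $\omega=dd^c\log|a|$ of mass one. Points are represented by unit vectors. The dimension of the space will be large, and none of the following facts depends on it.

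First, $\rho^2=1-|\langle a,b\rangle|^2$ has bounded first and second derivatives. Next, any measure $\mu$ satisfies
\begin{equation}\label{eq:ball}
\mu\{a:\rho(a,b)\le1/2\}\le\frac43\int|\langle a,b\rangle|^2\,d\mu(a).
\end{equation}
Finally, let $\Psi$ be a holomorphic map from a compact manifold of dimension $j\le n$ to projective space. Let $v(a,s)$ be the integral of $\Psi^*\omega^j$ over $\{\rho(\Psi,a)\le s\}$. For $s\le1/2$ we have
\begin{equation}\label{eq:lelong}
v(a,s)\le Cs^{2j}v(a,1/2).
\end{equation}
If $\Psi$ is an embedding and $a$ is in its image, then also $v(a,s)\ge cs^{2j}$. These two inequalities are Lelong's monotonicity theorem \cite[Ch.~III, \S5]{De} in the affine chart centred at $a$. Indeed, on $\{\rho(\cdot,a)\le1/2\}$ the form $\omega$ is comparable to the Euclidean form, with absolute constants.

\section{Open sets adapted to a measure}\label{s:slide}

In this section and the next, $n\ge2$ and $\Omega\subset\{|x|\le2\}$ is a compact semialgebraic subset of $\bR^n$. We assume that $\partial\Omega\subset\{F=0\}$ for a non-zero polynomial $F$ of degree at most $d+2$. We also fix a probability measure $\nu$ with bounded density, supported in the interior of $\Omega$. The constants will not depend on $\nu$ or $\Omega$.

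Let $N=\binom{n+d}{n}\ge d^n/n!$.

\begin{lemma}\label{l:iso}
There is a basis $s=(s_1,\dots,s_N)$ of the real polynomials of degree at most $d$ such that $\phi=s/|s|$ satisfies $\int\phi\phi^*d\nu=I/N$.
\end{lemma}

\begin{proof}
This is the position of \cite{Ty,Fo}. Start with any basis and consider $\int\log|gs|\,d\nu$ for $g\in SL_N(\bR)$. We have $|gs|\ge\|g\|\,|\langle a,s\rangle|$ for some unit vector $a$. The integral $\int\log|\langle a,s\rangle|\,d\nu$ is bounded below on the unit sphere, since $\nu$ has bounded density and compact support. Our function of $g$ is therefore proper and has a minimum. The vanishing of its derivative there is the required identity.
\end{proof}

We next pass from $N$ polynomials to a bounded number of them. Put $L=17n+1$.

\begin{lemma}\label{l:holder}
There are a constant $r_0>0$, real polynomials $p_0,\dots,p_{16n+1}$ of degree at most $d$, and a set $G\subset\Omega$ with $\nu(G)\ge1/4$, with the following property. For $x_0\in G$, the polynomial $p_0$ has no zero on
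\[ \Omega(x_0)=\{x\in\Omega:\rho(\phi(x),\phi(x_0))\le r_0\}, \]
and on this set the map $P=(x_1,\dots,x_n,p_1/p_0,\dots,p_{16n+1}/p_0)$ to $\bR^L$ satisfies
\begin{equation}\label{eq:holder}
|P|\le C,\qquad\rho(\phi(x),\phi(y))^2\le C|P(x)-P(y)|.
\end{equation}
\end{lemma}

\begin{proof}
The Veronese variety $\phi(\bP^n)$ has volume $d^n$. By \eqref{eq:ball}, Lemma \ref{l:iso} and Fubini's theorem, its volume in the ball of radius $1/2$ about $\phi(x_0)$ has $\nu$-average at most $4d^n/3N$. So this volume is at most $3\,n!$ for $x_0$ in a set of measure at least $1/2$.

Fix such an $x_0$, and let $p_a=\langle g_a,s\rangle$ with independent standard Gaussian vectors $g_a\in\bR^N$. It suffices to show that the property holds at $x_0$ with probability at least $1/2$. We follow \cite{HK}.

Let $K$ be the set of vectors $z=\phi(x)/\langle\phi(x),\phi(x_0)\rangle$, for $x\in\Omega$ with $\rho(\phi(x),\phi(x_0))\le1/4$. By Lelong's lower bound, $K$ has a $t$-net of at most $Ct^{-2n}$ points for every $t\le1$. Dudley's entropy bound \cite[\S8.1]{Ve} gives
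\[ \bE\sup_{|z-z'|\le t}|\langle g_a,z-z'\rangle|\le C\int_0^t\sqrt{\log(C/\tau)}\,d\tau\le Ct^{3/4}. \]
Sum this over dyadic $t$ with weights $t^{-1/2}$. We find that with probability at least $3/4$ all the $g_a$ are bounded by $C$ and $\frac12$-H\"older with constant $C$ on $K$, and $|\langle g_0,\phi(x_0)\rangle|\ge c$. Choose $r_0$ small, and let $K_0\subset K$ correspond to $\Omega(x_0)$. In the above event we have $c\le|g_0|\le C$ on $K_0$, and $g=(g_a/g_0)_{a\ge1}$ is bounded and $\frac12$-H\"older there, with a constant $C_1$.

Let $0<\vartheta<1/2$. For each dyadic $t\le1$ take a $\vartheta^2t^4$-net of $K_0$. It has at most $C\vartheta^{-8n}t^{-16n}$ pairs. Consider a pair with $|z-z'|\ge t/2$. Given $g_0$ with the above bounds, the coordinates of $g(z)-g(z')$ are independent Gaussians of standard deviation $|z/g_0(z)-z'/g_0(z')|\ge ct$. Hence
\[ \Prob\big(|g(z)-g(z')|\le3C_1\vartheta t^2\big)\le(C\vartheta t)^{16n+1}. \]
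The sum over all these pairs and all $t$ is less than $1/4$ for a small constant $\vartheta$. Outside these events, approximation by net points gives $|g(z)-g(z')|\ge C_1\vartheta t^2$ whenever $z,z'\in K_0$ and $|z-z'|\ge t$. Since $\rho(z,z')\le|z-z'|$, we obtain \eqref{eq:holder}.
\end{proof}

We write $p=[1:P]$. This is a rational map to $\bP^L$ given by polynomials of degree at most $d+1$, and it embeds $Z_n=\{p_0\ne0\}\subset\bC^n$.

\subsection*{A flag of domains}
We construct, by descending induction, smooth locally closed varieties $Z_j\subset\bC^n$ of dimension $j$, and relatively compact open sets $D_j\subset Z_j(\bR)$ for $j\ge1$. They will satisfy
\[ D_{j-1}\subset\partial D_j\subset Z_{j-1}(\bR). \]
The variety $Z_j$ will be cut out transversely, in a Zariski open set, by real rational functions $h_n,\dots,h_{j+1}$ of degree at most $Cd$. In particular $\deg Z_j\le Cd^{n-j}$.

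Given $Z_j$ and a set $J$ of $j$ coordinates of $\bR^L$, let $m_J$ be the Jacobian determinant of $(P_J,h_n,\dots,h_{j+1})$. Put $g_J=m_J^2/\sum_{J'}m_{J'}^2$. These rational functions have degree at most $Cd$ and sum to $1$. They are regular on $Z_j(\bR)$, since $P$ is an embedding. So for any measure on $Z_j(\bR)$, one of the sets $\{g_J\ge2^{-L}\}$ carries a fraction at least $2^{-L}$ of the mass. We shall choose such a $J$ and put $q_j=P_J$.

To start, let $r>0$ be a small constant, to be fixed in \S\ref{s:walls}. By \eqref{eq:holder} we can choose $P^0\in\bR^L$, and then $J$, so that
\[ G'=\{x\in G:|P(x)-P^0|<r,\ g_J(x)\ge2^{-L}\} \]
has measure at least $c$. Put
\[ h_n=F^2\,\big(r^2-\textstyle\sum_a(P_a-P^0_a)^2\big)\,(g_J-2^{-L-1})-\e_n, \]
with $\e_n>0$ small and generic. Let $D_n$ be the union of the components of $\{h_n>0\}\subset Z_n(\bR)$ which meet $G'$. The measure $\nu_n=\nu|_{D_n}$ has mass at least $c$.

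None of the three factors vanishes on a component $D$ of $D_n$. Thus $D\subset\Omega$ and $|P-P^0|<r$ on $D$. Let $x_0\in D\cap G'$. For small $r$, connectedness and \eqref{eq:holder} give $\overline D\subset\Omega(x_0)$. In particular $\overline D$ is compact in $Z_n$, and \eqref{eq:holder} holds on it.

Suppose now that $h_j,D_j,q_j$ and an absolutely continuous measure $\nu_j$ on $D_j$ are constructed, with $g_J\ge2^{-L-1}$ on $\overline{D_j}$. Let $Z_{j-1}$ be the zero set of $h_j$ in the part of $Z_j$ where $m_J\sum m_{J'}^2\ne0$. It is smooth, because the constant $\e_j$ in $h_j$ is generic. By Cramer's rule, $q_j$ is a local diffeomorphism along $\overline{D_j}$, and
\begin{equation}\label{eq:lip}
|dP(\zeta)|\le C|dq_j(\zeta)|\quad\text{for all tangent vectors $\zeta$ along $\overline{D_j}$.}
\end{equation}

Take parameters $v,w\in[0,1]^{j-1}$, with coordinates indexed by $2,\dots,j$. For $x\in D_j$, lift the parabola
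\begin{equation}\label{eq:path}
t\mapsto q_j(x)+(t,\;tv+t^2w),\qquad t\ge0,
\end{equation}
to an arc starting at $x$. The arc reaches $\partial D_j$ for the first time at some $t\le2r$. Call this point $\sigma_j(x)$. Let $B_j\subset D_j$ be the set of those $x$ whose arc is tangent to $\partial D_j$ at $\sigma_j(x)$.

The set $D_j\setminus B_j$ is open. On it the arcs depend continuously on $x$, and $\sigma_j$ is a submersion. Moreover $B_j$ has measure zero, since $q_j(B_j)$ consists of critical values of the map $(y,t)\mapsto q_j(y)-(t,tv+t^2w)$ on $\partial D_j\times\bR$. So the image of $\nu_j\otimes dv\,dw$ under $\sigma_j$ is absolutely continuous on $\partial D_j$.

If $j\ge2$, choose $J$ on $Z_{j-1}$ for this image measure. Put $h_{j-1}=g_J-\e_{j-1}$, with generic $\e_{j-1}\in(2^{-L-1},2^{-L})$, and
\[ D_{j-1}=\{y\in\partial D_j:h_{j-1}(y)>0\}. \]
Let $\nu_{j-1}$ be the restriction of the image measure to $D_{j-1}$. This completes the induction.

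\subsection*{The open sets}
Let $\lambda$ be the collection of the parameters $(v,w)$ of all levels, chosen independently and uniformly. Notice that $Z_j$ and $D_j$ do not depend on $\lambda$. Define
\[ O^{(0)}=\partial D_1,\qquad O^{(j)}=\{x\in D_j\setminus B_j:\sigma_j(x)\in O^{(j-1)}\},\qquad O_\lambda=O^{(n)}. \]
The $O_\lambda$ form a semialgebraic family of open sets, since connected components vary semialgebraically in families.

A \emph{chain} is a sequence $x_n,\dots,x_j$ with $j\ge1$, such that $x_i\in D_i$ and $x_{i-1}=\sigma_i(x_i)$ for $j<i\le n$. The pairs $(x_i,x_{i-1})$ are its \emph{steps}.

\begin{proposition}\label{p:open}
Every loop in $O_\lambda$ is contractible in $\Omega$, and $\bE\,\nu(O_\lambda)\ge c_1$ for a constant $c_1>0$. Every point of $\partial O_\lambda$ is the first point of a chain of one of the following two kinds:
\begin{enumerate}
\item[(A)] $x_j\in\partial D_j$, where $j=n$ is allowed;
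\item[(B)] $j<n$, and the last arc is tangent to $\partial D_{j+1}$ at $x_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The arcs deform $O^{(j)}$ into $O^{(j-1)}$ inside $\Omega$, and $O^{(0)}$ is finite. The expectation is the mass of $\nu_1$, which is at least $2^{-nL}$ times that of $\nu_n$. Finally, consider a boundary point of $O^{(j)}$ which lies neither in $\partial D_j$ nor in $B_j$. By continuity, $\sigma_j$ maps it to a boundary point of $O^{(j-1)}$ in $\partial D_j$. Since $O^{(0)}$ has no boundary and $B_1$ is empty, the last assertion follows.
\end{proof}

\section{Intersections of the boundaries}\label{s:walls}

Our estimate rests on Stokes' formula on the complex varieties $Z_j$. It needs a bound for their local volumes everywhere, including far from $D_n$. We first modify $\phi$ in order to get such a bound.

For $j<n$, let $\xi:Z_j\to\bP^j$ be the conormal direction of the immersed hypersurface $q_{j+1}(Z_j)$. It is given by Jacobian determinants, hence by polynomials of degree at most $Cd$.

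\begin{lemma}\label{l:balance}
For every $K>0$ there is a Hermitian matrix $0\le A\le I$, with $\tr(I-A)\le Cd^n/K$, which has the following property. Put $\psi=[A^{1/2}\phi]$ and $\theta=\psi^*\omega+p^*\omega+\xi^*\omega$. Then for all $j<n$ and $b\in\bP^{N-1}$,
\begin{equation}\label{eq:mass}
\int_{Z_j\cap\{A\phi\ne0,\ \rho(\psi,b)\le1/2\}}\theta^j\le2K.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\e>0$. For $0\le A\le I$, let $\mu_A$ be the sum over $j<n$ of the measures $\theta^j|_{Z_j}$, formed with $A+\e I$ in place of $A$. On fixed smooth projective models of the $Z_j$, it is a smooth measure which depends continuously on $A$. By B\'ezout's theorem its mass is at most $Cd^n$. Put
\[ Q(A)=\int\frac{\phi\phi^*}{\langle A\phi,\phi\rangle+\e}\,d\mu_A. \]
By Brouwer's theorem, $A\mapsto(I+Q(A)/K)^{-1}$ has a fixed point. There
\[ \int\frac{(A^{1/2}\phi)(A^{1/2}\phi)^*}{\langle A\phi,\phi\rangle+\e}\,d\mu_A=K(I-A)\le KI. \]
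Taking traces gives the bound for $\tr(I-A)$. Let $\e\to0$ along a sequence for which $A$ converges. The densities converge at the points where the limit matrix does not kill $\phi$. Fatou's lemma and \eqref{eq:ball} then give \eqref{eq:mass}.
\end{proof}

By Lemma \ref{l:iso}, the set $\{|A^{1/2}\phi|^2<1/2\}$ has $\nu$-measure at most $2\tr(I-A)/N$. Choose the constant $K$ so that this is at most $c_1/2$. Discard the components of $D_n$ contained in this set, together with the corresponding parts of the $D_j$ and of $O_\lambda$. Proposition \ref{p:open} remains true with $c_1/2$. For small $r$, \eqref{eq:holder} gives $|A^{1/2}\phi|\ge1/2$ on $\overline{D_n}$.

Let $\mathbf P=\bP^{N-1}\times\bP^L$, with $\rho$ and $\omega$ induced by the Segre embedding, and put $\Psi=(\psi,p)$. The distance on $\mathbf P$ lies between the maximum and the sum of the distances on the factors. For $x,y$ in the closure of one component of $D_n$ we get
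\[ \rho(\Psi(x),\Psi(y))\le4\rho(\phi(x),\phi(y))+|P(x)-P(y)|\le C|P(x)-P(y)|^{1/2}, \]
where $C$ does not depend on $r$ or $K$. Put $\delta=1/(8n)$. We now fix $r$ so small that the right side is less than $\delta/10$. We call the resulting data a \emph{system adapted to $\nu$}.

Let $Y_j$ be a smooth projective compactification of $Z_j\cap\{A\phi\ne0\}$ on which $\Psi$ and $\xi$ are holomorphic.

\subsection*{The functions of a step}
Consider a step $(x,y)=(x_i,x_{i-1})$. We regard it as the point $(\Psi(x),y)$ of $\mathbf P\times Y$. Here $Y=Y_{i-2}$ for the last step of a chain of kind (A), and $Y=Y_{i-1}$ otherwise. On $\mathbf P\times Y$ we write $\rho$ for $\rho(a,\Psi(y))$.

Put $\Delta=q_i(y)-q_i(x)$ and $t=\Delta_1$. By \eqref{eq:path},
\begin{equation}\label{eq:v}
v_l=\Delta_l/t-tw_l,\qquad2\le l\le i.
\end{equation}
The \emph{functions of the step} are $t$ and the $\Delta_l/t$. We put $\omega_Y=\Psi^*\omega$.

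The last step of a chain of kind (B) needs more. It also satisfies $\xi_1+\sum_{l\ge2}\xi_l(v_l+2tw_l)=0$, where $\xi=\xi(y)$. Choose $b\ge2$ with $|\xi_b|=\max_{l\ge2}|\xi_l|$. Then $|\xi_b|\ge c|\xi|$ and
\begin{equation}\label{eq:w}
w_b=-\frac{\xi(\Delta)}{t^2\xi_b}-\sum_{l\ge2,\ l\ne b}w_l\frac{\xi_l}{\xi_b}.
\end{equation}
For this step we add $\xi(\Delta)/(t^2\xi_b)$ and the $\xi_l/\xi_b$, $l\ge2$, to the list of functions, and we put $\omega_Y=\theta$ instead.

Each function $f$ of a step is a quotient $f'/f''$ of multihomogeneous polynomials in $p(x),p(y)$ and, in the last case, $\xi(y)$. These polynomials belong to a finite list which depends only on $n$. We evaluate them on unit vectors. At a step of a chain, \eqref{eq:lip} gives $t\ge c|P(x)-P(y)|\ge c\rho^2$. Since $P$ is bounded there, we have $|f|\le C_2$ and
\begin{equation}\label{eq:region}
0<\rho<\delta/10,\qquad|f''|>c_2\rho^4\quad\text{for all functions $f$ of the step,}
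\end{equation}
with constants $C_2,c_2$. Let $\cR\subset\mathbf P\times Y$ be the open set defined by \eqref{eq:region}.

For $0<\tau<1$, let $\mu_\tau$ be the convolution of the uniform probability measure on $[-C_2,C_2]$ with a smooth probability measure supported in the disc of radius $\tau$ in $\bC$. We view it as a $(1,1)$-form. We have $\int\log|z-\zeta|\,d\mu_\tau(\zeta)\ge-C$ for all $z$ and $\tau$. On $\cR$ we put $\beta=\sum_ff^*\mu_\tau$.

The next lemma integrates out the end point of a step. Let $\pr$ be the projection to $\mathbf P$.

\begin{lemma}\label{l:step}
Let $S$ be either $1$ or a smooth closed semipositive $(1,1)$-form on $Y$, and let $(e,e)$ be its bidimension. Suppose that for some $R\in[1/4,1/2]$ and all $a\in\mathbf P$,
\[ \int_{\rho(a,\Psi)\le R}S\wedge\omega_Y^e\le C. \]
Then for every compact $\cR'\subset\cR$ there is a smooth semipositive form $T=C'\omega+dd^cU$ on $\mathbf P$ such that:
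\begin{enumerate}
\item[(i)] $T\ge\pr_*(\mathbf 1_{\cR'}\,S\wedge\beta^{e+1})$;
\item[(ii)] for $e<i<n$ and $a\in\mathbf P$, the integral of $\Psi^*(T\wedge\omega^{i-1})$ over $Y_i\cap\{\rho(a,\Psi)\le R-2\delta\}$ is at most $C''$.
\end{enumerate}
The constants $C',C''$ depend only on $n$ and $C$.
\end{lemma}

\begin{proof}
We first cut off the potential of $\beta$. Fix a smooth non-decreasing function $\chi$ with $\chi(s)=s$ for $s\le-2$ and $\chi(s)=0$ for $s\ge0$. Put
\[ k_0=\Gamma\chi\Big(\log\frac{\sqrt{\rho^2+\kappa^2}}{\delta}\Big),\qquad h_f=\int\log|f'-\zeta f''|\,d\mu_\tau(\zeta)-C_3. \]
Choose the constant $C_3$ so that $h_f\le-2$ everywhere. On $\cR$ we have $h_f\ge4\log\rho-C$. Choose the constant $\Gamma$ so that $h_f\ge\Gamma\log(\rho/\delta)+2$ on $\cR$. Then choose $\kappa>0$ so small that $h_f>k_0+1$ near $\cR'$.

Both $dd^ck_0$ and $dd^ch_f$ are bounded below by $-C(\omega+\omega_Y)$, uniformly in $\kappa$ and $\tau$. For $h_f$ this follows from homogeneity. For $k_0$, note that $\log(|a\wedge b|^2+\kappa^2|a|^2|b|^2)$ is plurisubharmonic, and that the argument of $\chi$ has bounded derivatives where $\chi''\ne0$.

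Let $k_f$ be a regularized maximum of $h_f$ and $k_0$, see \cite[Ch.~I, \S5]{De}. We take it between $\max$ and $\max+1$, and equal to $\max$ where the arguments differ by at least $1$. The function $h_f$ is smooth outside the common zeros of $f'$ and $f''$, and tends to $-\infty$ there. So $k_f$ is smooth. Moreover $k_0\le k_f\le0$, and $k_f=0$ for $\rho\ge\delta$.

Put $k=\sum_fk_f$ and $k^\flat=\sum_fk_0$. For $\Theta_0=C(\omega+\omega_Y)$ with $C$ large, the forms $\Theta=\Theta_0+dd^ck$ and $\Theta_0+dd^ck^\flat$ are semipositive. On $\cR'$ we have $k_f=h_f$, hence $\Theta\ge\beta$ by the Poincar\'e--Lelong formula.

Define the smooth function
\[ U=\pr_*\Big(k\,S\wedge\sum_{l=0}^e\Theta^l\wedge\Theta_0^{e-l}\Big). \]
Since $S$ is closed and $Y$ is compact,
\[ dd^cU=\pr_*\big(\mathbf 1_{\rho\le\delta}\,S\wedge(\Theta^{e+1}-\Theta_0^{e+1})\big). \]
By the hypothesis on $S$, the term with $\Theta_0^{e+1}$ is at most $C'\omega$. This proves (i) and the semipositivity of $T$.

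For (ii) we bound $U$. On a fibre of $\pr$, move $k$ along the segment from $k^\flat$ to $k$. The derivative of the integral defining $U$ is $(e+1)\int(k-k^\flat)S\wedge\Theta_s^e\ge0$, where $\Theta_s$ is the interpolated form. On the fibre we also have $|k^\flat|\le C\rho^{-1}$ and $dd^ck^\flat\le C\rho^{-2}\omega_Y$. Therefore
\[ 0\le-U(a)\le C\int_{\rho(a,\Psi)\le\delta}\rho^{-2e-1}\,S\wedge\omega_Y^e. \]
By \eqref{eq:lelong} and \eqref{eq:mass}, the measure $\Psi^*\omega^i$ on $Y_i$ gives mass at most $Cs^{2i}$ to every ball of radius $s\le1/2$. Since $2i>2e+1$, Fubini's theorem yields
\[ \int_{Y_i\cap\{\rho(a,\Psi)\le R-\delta\}}|U\circ\Psi|\;\Psi^*\omega^i\le C\int_{\rho(a,\Psi)\le R}S\wedge\omega_Y^e\le C. \]
Take a smooth function $\gamma\ge0$ of $\rho(a,\cdot)^2$ which equals $1$ for $\rho\le R-2\delta$ and $0$ for $\rho\ge R-\delta$. Then $\pm dd^c\gamma\le C\omega$. Integration by parts in $\int_{Y_i}\Psi^*(\gamma T\wedge\omega^{i-1})$ gives (ii).
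\end{proof}

\begin{proposition}\label{p:count}
Let $\alpha$ be a semialgebraic $m$-cycle. Take $m$ systems, adapted to possibly different measures, with open sets $O^1_{\lambda_1},\dots,O^m_{\lambda_m}$. Let $u_1,\dots,u_m$ be uniform in a ball, and let all $\lambda_a,u_a$ be independent. Then
\[ \bE\,\#\Big(|\alpha|\cap\bigcap_{a=1}^m(\partial O^a_{\lambda_a}-u_a)\Big)\le Cd^m\deg\alpha. \]
\end{proposition}

\begin{proof}
If $x$ is an intersection point, then $x+u_a$ starts a chain of kind (A) or (B) in the $a$th system. There are boundedly many choices for the kinds and lengths of these chains and for the indices $b$ in \eqref{eq:w}. We fix one choice.

Suppose that $s$ of the chains have no step. They require $x$ to lie on $s$ translated hypersurfaces of degree at most $Cd$. Almost surely, the points to be counted lie in the smooth $m$-dimensional part of $|\alpha|$, outside the singular locus of its Zariski closure. Almost surely, too, the $s$ hypersurfaces cut this part transversely along a manifold $\Sigma$. Then $\Sigma$ is a totally real submanifold of maximal dimension in the regular part of a complex algebraic set $X$, with
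\[ \dim X=m-s,\qquad\deg X\le Cd^s\deg\alpha. \]
If $s=m$ we are done. Otherwise we fix all the translations.

\emph{Reduction to an integral.} A \emph{configuration} consists of a point $x\in\Sigma$ and of the end points of all the steps, each of which ranges over the real part of its variety $Z_j$. To a step $(x_i,x_{i-1})$ we assign the $i-1$ parameters $v_l$. To the last step of a chain of kind (B) we also assign $w_b$. In each chain with at least one step, the number of assigned parameters exceeds by one the sum of the dimensions of the varieties $Y$. So their total number $\ell$ is the dimension of the manifold of configurations.

Fix the parameters which are not assigned. By \eqref{eq:v} and \eqref{eq:w}, the parameters assigned to a step are polynomials with bounded coefficients in the functions of that step. By the area formula, the expected number of intersection points is at most a constant times a sum of boundedly many integrals
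\[ I=\int_{\mathcal C}|df_1\wedge\dots\wedge df_\ell|. \]
Here each step supplies as many of its functions as it has assigned parameters. The set $\mathcal C$ consists of the real configurations whose steps satisfy \eqref{eq:region} and $|f|\le C_2$.

\emph{Passage to complex solutions.} The integral $I$ is the integral, over $\zeta\in[-C_2,C_2]^\ell$, of the number of solutions of $(f_1,\dots,f_\ell)=\zeta$ in $\mathcal C$. For almost all $\zeta$ these solutions are non-degenerate, so they persist under a small complex perturbation of $\zeta$. Let $\mathcal U$ be the open set of complex configurations with $x\in X_{\rm reg}$, with all $\Psi^a(x+u_a)$ defined, and with all steps in their sets $\cR$. By Fatou's lemma,
\[ I\le C\liminf_{\tau\to0}\int_{\mathcal U}f_1^*\mu_\tau\wedge\dots\wedge f_\ell^*\mu_\tau. \]
It remains to bound the last integral over a compact subset of $\mathcal U$, uniformly in this subset and in $\tau$.

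\emph{Integration along the chains.} Replace each $f^*\mu_\tau$ by the larger form $\beta$ of its step. In each chain we integrate out the points from the last to the first, using Lemma \ref{l:step}.

At the last step take $S=1$ and $R=1/2$. The hypothesis of the lemma is \eqref{eq:mass}, and the exponent of $\beta$ is $\dim Y+1=e+1$. By (i), the fibre integral is at most a form $T$. At the preceding step $(x_i,x_{i-1})$ take $S=\Psi^*T$ on $Y_{i-1}$. Now $e=i-2$, and the exponent of $\beta$ is again $e+1$. By (ii), the hypothesis holds with $R$ decreased by $2\delta$. We continue in this way. There are fewer than $n$ steps, so $R$ stays above $1/4$. All remaining factors are semipositive $(1,1)$-forms, so each replacement can only increase the integral.

Each of the $m-s$ chains thus leaves a smooth semipositive form $T_a$ on $\mathbf P$, cohomologous to a bounded multiple of $\omega$. Discard the components of $X$ on which some $\Psi^a(\cdot+u_a)$ is nowhere defined. Let $\widetilde X$ be a smooth projective model of the rest on which these maps are holomorphic. Our integral is at most
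\[ \int_{\widetilde X}\bigwedge_a\Psi^a(\cdot+u_a)^*T_a\le C\int_{\widetilde X}\bigwedge_a\Psi^a(\cdot+u_a)^*\omega\le C(2d+1)^{m-s}\deg X. \]
The first inequality is Stokes' formula. The second is B\'ezout's theorem, since $\Psi^a$ is given by polynomials of degree at most $2d+1$. The bound for $\deg X$ finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:cycle}}\label{s:proof}

\subsection{Proof of Theorem \ref{t:cycle}}
The case $m=0$ is clear, and $\bR^n$ contains no non-zero $n$-cycle. So let $1\le m<n$. After a homothety, $|\alpha|$ lies in the unit ball. The compact semialgebraic set $E_0=E\cap\{|x|\le1\}$ is a retract of an open neighbourhood $\cN$. Hence $\|\alpha\|_E\le\|\alpha\|_\cN$.

Define $\Omega$ by relaxing the inequalities $f_i\le0$ and $|x|^2\le1$ of $E_0$ to $f_i\le\e$ and $|x|^2\le1+\e$, with $\e>0$ small and generic. This set satisfies the assumptions of \S\ref{s:slide}. For a small closed ball $B$ about the origin, $\Omega+B\subset\cN$ and $|\alpha|+B$ lies in the interior of $\Omega$. Let $u$ be uniform in $B$.

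Each system gives a continuous function $x\mapsto\Prob(x+u\in O_\lambda)$ on $|\alpha|$. Let $\nu_0$ be any probability measure on $|\alpha|$, and let $\nu$ be its convolution with the law of $u$. For a system adapted to $\nu$, the integral of this function against $\nu_0$ is $\bE\,\nu(O_\lambda)\ge c_1/2$. It follows that some finite convex combination of these functions exceeds $c_1/4$ on all of $|\alpha|$. Indeed, otherwise the Hahn--Banach theorem would give a probability measure $\nu_0$ against which all of them have integral at most $c_1/4$.

Choose a system at random with the weights of this combination, then choose $\lambda$ and $u$, and put $O=O_\lambda-u$. By Proposition \ref{p:open}, the loops of $O$ are contractible in $\Omega-u\subset\cN$. So Proposition \ref{p:cover} applies with $c_0=c_1/4$. By Proposition \ref{p:count}, the expectation occurring there is at most $Cd^m\deg\alpha$. \qed

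\subsection{Proof of Theorem \ref{t:main}(a)}
Let $F$ be the sum of the squares of a basis of the span of the equations. Then $V=\{F\le0\}$ is a closed set of degree at most $2d$. Let $m=\dim M$. The fundamental class of $M$ is a semialgebraic $m$-cycle $\alpha$ in $V$, and $\|M\|=\|\alpha\|_V$. By Theorem \ref{t:cycle}, it suffices to show that $\deg\alpha\le(2d)^{n-m}$. We use a standard deformation, compare \cite{RV}.

Choose linear coordinates such that the projection of $M$ to the first $m$ of them has finite fibres. For $\e>0$ put
\[ F_\e=F+\e\sum_{i>m}x_i^{2d+1},\qquad X_\e=\Big\{\frac{\partial F_\e}{\partial x_i}=0\ \text{ for all }i>m\Big\}\subset\bC^n. \]
The leading forms of these equations are multiples of the $x_i^{2d}$. So $X_\e$ has pure dimension $m$ and degree at most $(2d)^{n-m}$.

Every point of $M$ is a strict local minimum of $F$ on its fibre. It is therefore a limit of fibrewise local minima of $F_\e$ as $\e\to0$, and these lie on $X_\e$. By the compactness of Chow varieties, a subsequence of the projective closures of the $X_\e$ converges to an $m$-cycle of degree at most $(2d)^{n-m}$. Its support contains $M$. \qed

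\subsection{Proof of Theorem \ref{t:main}(b)}
The preimage $\widetilde M$ of $M$ in $S^n$ is a closed hypersurface, hence orientable, and $\|\widetilde M\|=2\|M\|$. It is a closed set of degree at most $4d$ in $\bR^{n+1}$. Its fundamental cycle has dimension $n-1$ and degree at most $2d$. Theorem \ref{t:cycle} gives $\|\widetilde M\|\le C_{n+1}(4d)^{n-1}\cdot2d$. \qed

\end{document}
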